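\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}\newcommand{\cN}{\mathcal N}
\newcommand{\M}{\mathsf M}\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}\newcommand{\rr}{\mathfrak r}
\newcommand{\bx}{\mathbf x}\newcommand{\bz}{\mathbf z}
\newcommand{\ulim}[2]{\mathop{#1\text{-}\mathrm{lim}}_{#2}}
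\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Thick multiple recurrence along asymptotically polynomial sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, Moreira and Richter proved that multiple return times along a sequence $f$ and its shifts contain arbitrarily long intervals, provided that some difference $\Delta^\ell f$ tends to $0$, is eventually monotone, and is not summable. We drop the last two hypotheses and find the exact condition. If $f$ is unbounded and $\ell$ is minimal with $\Delta^\ell f\to0$, then the return sets are thick if and only if $|\Delta^{\ell-1}f|$ does not eventually stay between two positive constants.

The result holds for every nilpotent group of transformations, with a lower bound on the measure of the intersections that does not depend on the length of the intervals. We also prove optimal multiple recurrence on thick sets, together with a converse, and a limit formula for the corresponding averages.
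\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be an invertible measure preserving transformation of a probability space $(X,\mathcal B,\mu)$ and let $\mu(A)>0$. If $g_1,\dots,g_k$ are integer polynomials vanishing at $0$, the polynomial Szemer\'edi theorem \cite{BL96} supplies many $n$ with
$$\mu(A\cap T^{-g_1(n)}A\cap\dots\cap T^{-g_k(n)}A)>0.$$
Rotations of finite cyclic groups show that these $n$ need not fill long intervals. Bergelson, Moreira and Richter \cite{BMR20} found that non-polynomial iterates behave differently.

Write $\Delta f(n)=f(n+1)-f(n)$. Let $\cF_\ell$ be the class of $f\colon\N\to\R$ such that $\Delta^\ell f$ tends to $0$, is eventually monotone, and is not summable. A set $R\subset\N$ is \emph{thick} if it contains intervals of every length. For $W\in\cF_1$, it is \emph{$W$-syndetic} if $\sum_{n\in R\cap[a,b]}|\Delta W(n)|\ge1$ whenever $|W(b)-W(a)|$ is large enough.

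\begin{Theorem}[{\cite[Theorem A and Corollary C]{BMR20}}]\label{thm_bmr}
Let $f\in\cF_\ell$ and $W=\Delta^{\ell-1}f$. For all $k\in\N$ and $\eps>0$, the following sets are thick and $W$-syndetic:
\begin{gather*}
\{n:\mu(A\cap T^{-\lfloor f(n)\rfloor}A)>\mu(A)^2-\eps\},\\
\{n:\mu(A\cap T^{-\lfloor f(n)\rfloor}A\cap\dots\cap T^{-\lfloor f(n+k)\rfloor}A)>0\}.
\end{gather*}
\end{Theorem}

Theorem B of \cite{BMR20} deals with the more general iterates $p_j(\Delta)f(n)$, where $p_j\in\Z[x]$. The shift $f(n+j)$ corresponds to $p_j=(1+x)^j$. For a single transformation, thickness was later extended to families of functions from a Hardy field \cite[Corollary A4]{BMR24} and to further Hardy field patterns by Bergelson and Reilly \cite{BR}. For two commuting transformations with a common Hardy field iterate, Frantzikinakis and Kuca \cite{FK} obtained recurrence on a set of positive lower density.

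In all of these results the differences of $f$ are eventually monotone. We show that no such regularity is needed, and we identify the only obstruction to thickness.

\begin{Definition}
For $\ell\in\N$, let $\cA_\ell$ be the set of unbounded $f\colon\N\to\R$ such that $\Delta^\ell f\to0$ while $W\coloneqq\Delta^{\ell-1}f$ does not tend to $0$. Put $\cA=\bigcup_\ell\cA_\ell$. We call $f\in\cA_\ell$ \emph{trapped} if
$$0<\liminf_{n\to\infty}|W(n)|\le\limsup_{n\to\infty}|W(n)|<\infty,$$
and \emph{free} otherwise. For free $f$, set $d=\ell$ if $W$ is unbounded and $d=\ell-1$ if $W$ is bounded. In both cases $d\ge1$.
\end{Definition}

Thus $\cA$ consists of all unbounded sequences with some difference tending to $0$. Every member of $\cF_\ell$ is free. A trapped sequence satisfies $|f(n)|\asymp n^{\ell-1}$ and has eventually constant sign. Hence $n^a\sin(n^b)$ is free for $a>0$ and $0<b<1$, and so is the sum $\sum_{p\le n}(n-p)/p$ over primes. The sequence $n(a+\sin\log n)$ is free exactly when $|a|\le\sqrt2$.

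From now on $[t]=\lfloor t+1/2\rfloor$, and all transformations are invertible and measure preserving. Here is our main result.

\begin{Main}\label{A}
For $f\in\cA$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is free.
\item[(ii)] For every $q\in\N$, the set $\{n:q\text{ divides }[f(n)]\}$ is thick.
\item[(iii)] Whenever $T_1,\dots,T_k$ generate a nilpotent group, $\mu(A)>0$ and $p_1,\dots,p_k\in\R[x]$, there is $\kappa>0$ such that
\begin{equation}\label{eq_R}
R(\kappa)\coloneqq\Big\{n\in\N:\mu\big(A\cap T_1^{-[p_1(\Delta)f(n)]}A\cap\dots\cap T_k^{-[p_k(\Delta)f(n)]}A\big)>\kappa\Big\}
\end{equation}
is thick.
\end{enumerate}
In (iii), $\kappa$ can be taken to depend only on $k$, $\mu(A)$ and the nilpotency class.
\end{Main}

Even for one transformation and $f(n)=n^{3/2}$ this says more than \cite[Theorem B]{BMR20}, because the same $\kappa$ serves for intervals of every length.

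The weights $|\Delta W|$ may be very irregular for $f\in\cA$, so we describe the frequency of returns in another way.

\begin{Definition}
Let $W$ be unbounded with $\Delta W\to0$. A set $R\subset\N$ is \emph{strongly $W$-syndetic} if there are $H\in\N$, $\delta>0$ and a set $S\subset\R$ with bounded gaps such that $R\cap[n,n+H]\ne\emptyset$ for all large $n$ with $\operatorname{dist}(W(n),S)<\delta$. It is \emph{$W$-syndetically thick} if $\{n:[n,n+L]\subset R\}$ is strongly $W$-syndetic for every $L\in\N$.
\end{Definition}

Since $\Delta W\to0$, a strongly $W$-syndetic set meets every interval $[a,b]$ for which $|W(b)-W(a)|$ is large. In particular it is infinite. For $W\in\cF_1$ it is $W$-syndetic (Lemma \ref{lem_F}).

\begin{Main}\label{B}
If $f\in\cA$ and $W$ is unbounded, then the set $R(\kappa)$ of Theorem \ref{A} is $W$-syndetically thick.
\end{Main}

We turn to optimal recurrence.

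\begin{Main}\label{C}
Let $f\in\cA_\ell$ be free and let $p_1,\dots,p_k\in\R[x]$.
\begin{enumerate}
\item Suppose that the $p_j$ are linearly independent modulo $x^d$. If $T_1,\dots,T_k$ generate a nilpotent group, $A\in\mathcal B$ and $\eps>0$, then $R(\mu(A)^{k+1}-\eps)$ is thick. It is $W$-syndetically thick if $W$ is unbounded.
\item Suppose that $|W|\to\infty$ and that, modulo $x^\ell$, the $p_j$ are non-zero and linearly dependent. Then $R(\mu(A)^{k+1}-\eps)$ is finite for some commuting $T_1,\dots,T_k$, some $A$ and some $\eps>0$.
\end{enumerate}
\end{Main}

For example, if $c>0$ is not an integer, the iterates $[n^c],\dots,[(n+k-1)^c]$ give optimal recurrence in all such systems exactly when $k\le\lceil c\rceil$. The case $k=1$ of part (1) answers the question raised after Corollary F in \cite{BMR20}: long intervals of optimal returns do occur $W$-syndetically.

When all iterates equal $[f(n)]$, lower bounds along the integers carry over.

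\begin{Main}\label{D}
Let $f\in\cA$ be free, let $T_1,\dots,T_k$ generate a nilpotent group, and put $c(m)=\mu(A\cap T_1^{-m}A\cap\dots\cap T_k^{-m}A)$. If $\{m:c(m)\ge\beta\}$ has positive upper Banach density, then $\{n:c([f(n)])>\beta-\eps\}$ is thick for every $\eps>0$. It is $W$-syndetically thick if $W$ is unbounded.
\end{Main}

In particular, the bound $\mu(A)^4-\eps$ holds on a thick set for four-term progressions in ergodic systems (by \cite{BHK}) and for corners in ergodic $\Z^2$-systems (by \cite{Chu}). For corners along Hardy field functions, this bound was obtained on a set of positive lower density in \cite{FK}.

Our method also evaluates averages. Call probability measures $\sigma_t$ on a finite-dimensional real vector space \emph{asymptotically invariant} if, for each vector $a$, we have $\int(\psi(\cdot+a)-\psi)\,d\sigma_t\to0$ uniformly over $1$-Lipschitz $\psi$ with $|\psi|\le1$. Finitely supported probability measures $\nu_t$ on $\N$ are \emph{adapted to $W$} if $\sum_n|\nu_t(n+1)-\nu_t(n)|\to0$ and their images under $W$ are asymptotically invariant. For $p_j=\sum_ip_{j,i}x^i$ and $\bx=(x_0,\dots,x_{\ell-1})$, write $\lambda_j(\bx)=\sum_{i<\ell}p_{j,i}x_i$.

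\begin{Main}\label{E}
Let $f\in\cA_\ell$, let $(\nu_t)$ be adapted to $W$, and let $T_1,\dots,T_k$ generate a nilpotent group. For all $p_j\in\R[x]$ and $h_j\in L^\infty(\mu)$,
$$\lim_{t\to\infty}\sum_n\nu_t(n)\prod_{j=1}^kh_j\circ T_j^{[p_j(\Delta)f(n)]}
=\lim_{N\to\infty}\frac1{N^\ell}\int_{[0,N]^\ell}\prod_{j=1}^kh_j\circ T_j^{[\lambda_j(\bx)]}\,d\bx,$$
and both limits exist in $L^2(\mu)$.
\end{Main}

By Lemma \ref{lem_F}, this covers the uniform Riesz means of \cite[Theorem D]{BMR20}. It also covers Ces\`aro means for tempered $f$, as conjectured there. When all $p_j=1$, the right side is the limit along the iterates $n$. For two commuting transformations, Hardy field iterates and weak limits, that identity is due to \cite{FK}; see \cite{Ku} for its history.

Furstenberg's correspondence principle, Theorem \ref{A} and Remark \ref{rem_floor} below give the following.

\begin{MainCor}
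Let $f\in\cA$ be free, let $Y\subset\Z^m$ have positive upper Banach density, and let $v_0,\dots,v_k\in\Z^m$. There are $\kappa>0$ and a thick set of $n$ for which the set of $a\in Y$ with
$$a+\lfloor f(n)\rfloor v_0,\ a+\lfloor f(n+1)\rfloor v_1,\ \dots,\ a+\lfloor f(n+k)\rfloor v_k\in Y$$
has upper Banach density greater than $\kappa$.
\end{MainCor}

\begin{Remark}\label{rem_floor}
The implication (i)$\Rightarrow$(iii) of Theorem \ref{A}, and Theorems \ref{B} and \ref{C}(1), also hold with $\lfloor\cdot\rfloor$ in place of $[\cdot]$ if the lowest non-zero term of each $p_j$ has a positive coefficient and degree less than $d$. Some such condition is needed, also in \cite[Theorem B]{BMR20}. Indeed, for $f(n)=\sqrt n+1/3$ the integers $\lfloor f(n)\rfloor$ and $\lfloor-f(n)\rfloor$ are never both even. A similar example appears in \cite{BMR24}.
\end{Remark}

\begin{Remark}
Two natural extensions of Theorem \ref{A} are false. First, ``nilpotent'' cannot be weakened to ``solvable'', by the examples in \cite{BL02}.

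Second, the criteria (i) and (ii) do not extend to two unrelated sequences. The set $Z=\{m\in\N:\|m\sqrt2\|>1/4\}$, where $\|\cdot\|$ is the distance to $\Z$, contains arbitrarily large multiples of every integer. Pick increasing sequences $b_i,b_i'\in Z\cap i!\N$ with $b_i'/b_i\to0$. Let $(f_1(n),f_2(n))$ travel, with speed tending to $0$, along the whole staircase
$$\cdots\to(b_i,b_i')\to(b_{i+1},b_i')\to(b_{i+1},b_{i+1}')\to\cdots.$$
Every linear combination of the $\Delta^jf_i$ tends to $0$ or $\pm\infty$, and each $q$ divides both $[f_1(n)]$ and $[f_2(n)]$ on a thick set. But one of these two integers always lies in $Z$, so recurrence fails for the rotation by $\sqrt2$.
\end{Remark}

\medskip\noindent\textit{\textbf{Organization of the paper.}}
As in \cite{FW,BMR20}, we approximate $f$ by a polynomial on short intervals. The leading coefficient is $W(n)/(\ell-1)!$, and without regularity we have no control over the other coefficients. The main point is that no control is needed: for most leading coefficients, \emph{every} polynomial with that leading coefficient is well distributed for a given multiple correlation.

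This is Theorem \ref{thm_wd}. We state it in Section \ref{sec2}, along with Theorem \ref{thm_mean}, which is the source of the constant $\kappa$. Sections \ref{sec3} and \ref{sec4} deduce Theorems \ref{A}--\ref{E}. The two technical theorems are proved in Section \ref{sec5}, without nilmanifolds or characteristic factors. The only deep result used in the proofs is Leibman's multiple recurrence theorem \cite{Lei}. The appendix contains two auxiliary lemmas.

\section{Correlation functions and their means}\label{sec2}

\subsection{Test functions}

A \emph{system} is a probability space with a measure preserving action of a nilpotent group $G$, not necessarily countable. We write $gh=h\circ g^{-1}$. A \emph{polynomial map} $\Z^D\to G$ is a finite product of maps $z\mapsto a^{q(z)}$, where $a\in G$ and $q$ is an integer-valued polynomial. Given polynomial maps $g_j$ and functions $h_j\in L^\infty(\mu)$, put
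\begin{equation}\label{eq_u}
u(z)=\prod_{j=1}^kg_j(z)h_j,\qquad c(z)=\int u(z)\,d\mu.
\end{equation}
We call $c$ a \emph{correlation}. For real-valued $w\in C_c(\R^D)$ and $y\in\R^D$, set
$$u_w(y)=\sum_{z\in\Z^D}w(y-z)u(z),\qquad c_w(y)=\sum_{z\in\Z^D}w(y-z)c(z).$$

Let $E$ be a finite-dimensional real vector space. The space $\cT(E)$ of \emph{test functions} is the uniformly closed linear span of all functions $c_w\circ\Lambda$, with $D$ arbitrary and $\Lambda\colon E\to\R^D$ linear. Test functions are bounded and uniformly continuous, and they remain test functions after composition with an affine map. Taking products of systems shows that $\cT(E)$ is a unital $C^*$-algebra.

We call $F=u_w\circ\Lambda\colon E\to L^2(\mu)$ a \emph{vector test function}. For such $F$ we have $\langle F(x),F(x')\rangle\in\cT(E\times E)$, and $\langle F(x),h\rangle\in\cT(E)$ for each $h\in L^2(\mu)$.

\subsection{Means and limit systems}

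A \emph{mean} on a set $\Omega$ is a positive linear functional $\M$ on $\ell^\infty(\Omega)$ with $\M1=1$. We write $\M_\omega$ to indicate the variable. Means and ultrafilter limits of bounded Hilbert space valued functions are taken weakly. Applying translation invariant means in several variables, one after another, gives an invariant mean on the product.

We use the following standard fact.
\begin{enumerate}
\item[(M)] If $\psi$ is bounded and uniformly continuous on $E$ and $(\sigma_t)$ is asymptotically invariant, then every limit point of $\int\psi\,d\sigma_t$ is the value at $\psi$ of an invariant mean.
\end{enumerate}
To see this, take an ultrafilter limit of the $\sigma_t$ on bounded uniformly continuous functions. Extend it to a mean by the Hahn--Banach theorem, and average its translates with an invariant mean.

Now let $(X_\omega,\mu_\omega,G_\omega)_{\omega\in\Omega}$ be systems of bounded nilpotency class, and let $\M$ be a mean on $\Omega$. The uniformly bounded families $(h_\omega)$ with $h_\omega\in L^\infty(\mu_\omega)$ form a commutative $C^*$-algebra. The nilpotent group $\prod_\omega G_\omega$ acts on it and preserves the state $\M_\omega\int h_\omega\,d\mu_\omega$. By the theorems of Gelfand and Riesz, this defines a system, the \emph{limit system}.

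If $a_\omega\in G_\omega$ and the $q_\omega$ are integer-valued polynomials of bounded degree, then
\begin{equation}\label{eq_polyfam}
z\mapsto\big(a_\omega^{q_\omega(z)}\big)_\omega\quad\text{is a polynomial map into }\textstyle\prod_\omega G_\omega.
\end{equation}
Indeed, expand each $q_\omega$ in the basis of products of binomial coefficients, and absorb the integer coefficients into the group elements. If all $q_\omega$ vanish at $0$, so do the exponents obtained in this way.

\subsection{The regular part of a test function}

We regard $E$ as a discrete group and use minimal idempotent ultrafilters $\p$ on it; see \cite{Be03,HS}. They exist and are permuted by the automorphisms of $E$. They have the following properties.
\begin{enumerate}
\item[(I1)] $\ulim\p a\ulim\p b\phi(a+b)=\ulim\p a\phi(a)$ for bounded $\phi$. In particular $\ulim\p a\chi(a)=1$ for every character $\chi$ of $E$.
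\item[(I2)] Each member of $\p$ is piecewise syndetic, and so has positive mass for some invariant mean.
\end{enumerate}

\begin{Theorem}\label{thm_mean}
Let $\phi\in\cT(E)$.
\begin{enumerate}
\item[(a)] All invariant means on $E$ take the same value $\m(\phi)$ at $\phi$. We call $\phi$ \emph{null} if $\m(|\phi|)=0$.
\item[(b)] The function $\phi^\natural(x)=\ulim\p a\phi(x+a)$ does not depend on the minimal idempotent $\p$. It belongs to $\cT(E)$, and $\phi-\phi^\natural$ is null. If $\phi$ is null, then $\phi^\natural=0$.
\end{enumerate}
\end{Theorem}

Part (a) is a variant of Walsh's convergence theorem \cite{Wa}. Part (b) is a relative of the decompositions of correlation sequences into a nilsequence and a null sequence \cite{BHK,Le,AH}, which we do not use. Independence of $\p$ gives
\begin{equation}\label{eq_GL}
(\phi\circ B)^\natural=\phi^\natural\circ B\qquad\text{for all }B\in GL(E).
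\end{equation}

\subsection{Well-distribution for most leading coefficients}

Let $e_0,\dots,e_{\ell-1}$ be the standard basis of $\R^\ell$. Put $e=e_{\ell-1}$, $V=\{\bx:x_{\ell-1}=0\}$, and
$$U\bx=(x_0+x_1,\dots,x_{\ell-2}+x_{\ell-1},x_{\ell-1}).$$
If $\bx$ lists the differences of a polynomial of degree less than $\ell$ at $n$, then $U\bx$ lists them at $n+1$.

For a scalar or vector test function $\phi$ on $\R^\ell$ and $s\in\R$, define
\begin{gather*}
A_H\phi=\frac1H\sum_{i=0}^{H-1}\phi\circ U^i,\qquad \widetilde\phi(s)=\M_v\,\phi(se+v),\\
D_H\phi(s)=\sup_{v\in V}\big\|A_H\phi(se+v)-\widetilde\phi(s)\big\|.
\end{gather*}
Here $\M$ is any invariant mean on $V$; by Theorem \ref{thm_mean}(a) the choice does not matter. The functions $\widetilde\phi$ and $D_H\phi$ are uniformly continuous. For an interval $J\subset\R$ of finite positive length, write
$$\cN_J(\psi)=\frac1{|J|}\int_J\psi,\qquad \cN_\infty(\psi)=\limsup_{|J|\to\infty}\cN_J(\psi).$$

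\begin{Theorem}\label{thm_wd}
Let $\phi$ be a scalar or vector test function on $\R^\ell$. As $H\to\infty$, we have $\cN_\infty(D_H\phi)\to0$, and $\cN_J(D_H\phi)\to0$ for each fixed $J$.
\end{Theorem}

\section{Multiple recurrence along sequences in $\cA$}\label{sec3}

Fix $f\in\cA_\ell$ and $p_1,\dots,p_D\in\R[x]$. Put $\Lambda=(\lambda_1,\dots,\lambda_D)$ and
$$\bx(n)=\big(f(n),\Delta f(n),\dots,\Delta^{\ell-1}f(n)\big),\qquad \bz(n)=\big([p_j(\Delta)f(n)]\big)_{j\le D}.$$
Since $\Delta^jf\to0$ for all $j\ge\ell$, for each fixed $i$ we have
\begin{equation}\label{eq_jet}
\bx(n+i)-U^i\bx(n)\to0,\qquad \big(p_j(\Delta)f(n)\big)_{j\le D}-\Lambda\bx(n)\to0.
\end{equation}
Let $Q=(-1/2,1/2)^D$. When $\bz(n)$ is defined with $\lfloor\cdot\rfloor$, take $Q=(0,1)^D$ instead.

For free $f$, let $E$ be the span of $e_0,\dots,e_{d-1}$. Thus $E=\R^\ell$ if $W$ is unbounded, and $E=V$ otherwise. In both cases $UE=E$. For $\phi\in\cT(\R^\ell)$ we write $\phi^\natural$ for $(\phi|_E)^\natural$.

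\medskip\noindent\textit{\textbf{Outline of the proof:}}
We first pass from positivity of a mean over $E$ to positivity along $\bx(n)$. By \eqref{eq_GL}, thickness then follows from a lower bound for $\phi^\natural$ at the origin, which is fixed by $U$. That bound comes from Leibman's theorem and from \eqref{eq_GL} applied to dilations.

\subsection{From means to intervals of returns}

\begin{Proposition}\label{prop_transfer}
Let $f$ be free, and let $\Phi\in\cT(\R^\ell)$ satisfy $\Phi\ge0$ and $\m(\Phi|_E)>0$. Then $Z=\{n:\Phi(\bx(n))>0\}$ is infinite. It is strongly $W$-syndetic if $W$ is unbounded.
\end{Proposition}

\begin{proof}
Put $\gamma=\m(\Phi|_E)/4$ and $S_H=\{s:\widetilde\Phi(s)-D_H\Phi(s)>2\gamma\}$. By uniform continuity, for each $H$ there is $\delta>0$ such that $A_H\Phi(\bx)>\gamma$ whenever $\operatorname{dist}(x_{\ell-1},S_H)<\delta$. By \eqref{eq_jet},
\begin{equation}\label{eq_hit}
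Z\cap[n,n+H]\neq\emptyset\quad\text{for all large $n$ with }\operatorname{dist}(W(n),S_H)<\delta.
\end{equation}

Suppose that $W$ is unbounded. Every invariant mean of $\widetilde\Phi$ equals $4\gamma$, so by (M) we have $\cN_J(\widetilde\Phi)\to4\gamma$ as $|J|\to\infty$. By Theorem \ref{thm_wd}, choose $H$ with $\cN_\infty(D_H\Phi)<\gamma$. Then $S_H$ meets every long interval, and \eqref{eq_hit} says that $Z$ is strongly $W$-syndetic.

Suppose that $W$ is bounded. Its limit points form an interval, because $\Delta W\to0$. This interval contains $0$ because $f$ is free, and it is not $\{0\}$ because $f\in\cA_\ell$. As $\widetilde\Phi(0)=4\gamma$, it contains an interval $J$ of positive length on which $\widetilde\Phi>3\gamma$. Choose $H$ with $\cN_J(D_H\Phi)<\gamma$. Then $S_H$ contains a limit point of $W$, and $Z$ is infinite by \eqref{eq_hit}.
\end{proof}

Let $w\in C_c(Q)$ with $0\le w\le1$. By \eqref{eq_jet}, for all large $n$ and all $z\in\Z^D$,
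\begin{equation}\label{eq_round}
w(\Lambda\bx(n)-z)\ne0\quad\Longrightarrow\quad z=\bz(n).
\end{equation}

\begin{Proposition}\label{prop_runs}
Let $f$ be free, let $c\ge0$ be a correlation, and let $\phi=c_w\circ\Lambda$ with $w$ as above. Suppose that for every $L$ there is $\bx^*\in E$ with $\phi^\natural(U^i\bx^*)>\beta$ for $0\le i\le L$. Then $\{n:c(\bz(n))>\beta\}$ is thick. It is $W$-syndetically thick if $W$ is unbounded.
\end{Proposition}

\begin{proof}
Fix $L$ and choose $\beta'$ with $\beta<\beta'<\min_{i\le L}\phi^\natural(U^i\bx^*)$. Consider the test function
$$\Phi=\prod_{i=0}^L\max(\phi\circ U^i-\beta',0).$$
By \eqref{eq_GL} we have $\Phi^\natural(\bx^*)>0$, so $\Phi|_E$ is not null and Proposition \ref{prop_transfer} applies. If $n$ is large and $\Phi(\bx(n))>0$, then \eqref{eq_jet} and \eqref{eq_round} give $c(\bz(n+i))\ge\phi(\bx(n+i))>\beta$ for $0\le i\le L$.
\end{proof}

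Fix a minimal idempotent $\p$ on $E$ and put $c^\circ=\ulim\p a c([\Lambda a])$, rounding coordinatewise. By (I1), $\Lambda a-[\Lambda a]\to0$ along $\p$. Hence
\begin{equation}\label{eq_circ}
(c_w\circ\Lambda)^\natural(\bx)=w(\Lambda\bx)\,c^\circ\qquad\text{if }\bx\in E\text{ and }\Lambda\bx\in Q.
\end{equation}

\begin{Proposition}\label{prop_circ}
Let $f$ be free and let $c\ge0$ be a correlation. The conclusion of Proposition \ref{prop_runs} holds for every $\beta<c^\circ$. It also holds for $\lfloor\cdot\rfloor$ under the condition of Remark \ref{rem_floor}.
\end{Proposition}

\begin{proof}
For $[\cdot]$, take $\bx^*=0$ and $w(0)=1$ in \eqref{eq_circ}. For $\lfloor\cdot\rfloor$, fix $L$ and take $\bx^*=\sum_{i<d}\eta^{i+1}e_i$ with $\eta>0$ small. If the lowest term of $p_j$ is $ax^r$, with $a>0$ and $r<d$, then
$$\lambda_j(U^i\bx^*)=a\eta^{r+1}(1+O(\eta))\in(0,1)\qquad(0\le i\le L).$$
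Choose $w$ equal to $1$ at the points $\Lambda U^i\bx^*$. The proof of Proposition \ref{prop_runs} treats each $L$ separately, so $w$ may depend on $L$.
\end{proof}

\subsection{A uniform lower bound}

\begin{Theorem}[Leibman \cite{Lei}]\label{thm_lei}
Let $g_1,\dots,g_k$ be polynomial maps from $\Z$ to a nilpotent group of measure preserving transformations, all of whose exponents vanish at $0$. If $\mu(A)>0$, then
$$\liminf_{N\to\infty}\frac1N\sum_{t=1}^N\mu\big(A\cap g_1(t)A\cap\dots\cap g_k(t)A\big)>0.$$
\end{Theorem}

\begin{Lemma}\label{lem_kappa}
Let $c(z)=\mu(A\cap g_1(z)A\cap\dots\cap g_k(z)A)$, where $\mu(A)>0$ and the $g_j\colon\Z^D\to G$ are polynomial maps whose exponents vanish at $0$. Then $c^\circ\ge\kappa_0$, where $\kappa_0>0$ depends only on the exponents, $\mu(A)$ and the nilpotency class.
\end{Lemma}

\begin{proof}
We claim that there is $t_0$, depending on the same data, with
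\begin{equation}\label{eq_dil}
\max_{1\le t\le t_0}c(tz)\ge1/t_0\qquad\text{for all }z\in\Z^D.
\end{equation}
This is a compactness argument of a familiar kind (cf.\ \cite{BHMP}). If the claim fails, then for each $\omega\in\N$ there are a system, a set $A_\omega$, maps $g_{j,\omega}$ with the given data, and a vector $z_\omega$, such that $c_\omega(tz_\omega)<1/\omega$ for $1\le t\le\omega$. Form the limit system along a non-principal ultrafilter. The family $(1_{A_\omega})$ is the indicator of a set of measure $\mu(A)$. By \eqref{eq_polyfam}, the maps $t\mapsto(g_{j,\omega}(tz_\omega))_\omega$ are polynomial, with exponents vanishing at $0$. The corresponding intersections have measure $0$ for every $t\ge1$, contradicting Theorem \ref{thm_lei}.

Take $w\in C_c((-1/2,1/2)^D)$ with $w(0)=1$, and let $\phi=c_w\circ\Lambda$. For $t\in\N$, apply \eqref{eq_circ}, and then \eqref{eq_GL} to the dilation by $t$. This gives
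$$c^\circ=\phi^\natural(0)=\ulim\p a\phi(ta)=\ulim\p a c(t[\Lambda a]).$$
Ultrafilter limits commute with finite maxima, so \eqref{eq_dil} yields $c^\circ\ge1/t_0$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

Apply Lemma \ref{lem_kappa} and Proposition \ref{prop_circ} with $D=k$, $g_j(z)=T_j^{-z_j}$ and $\kappa=\kappa_0/2$. This proves (i)$\Rightarrow$(iii), the assertion about $\kappa$, and Theorem \ref{B}. The rotation on $\Z/q\Z$, with $A=\{0\}$, gives (iii)$\Rightarrow$(ii).

For (ii)$\Rightarrow$(i), suppose that $f$ is trapped. Then $\ell\ge2$, since $f$ is unbounded. Write $\Delta_m\psi(n)=\psi(n+m)-\psi(n)$. For fixed $m$ we have $\Delta_m^{\ell-1}f(n)=m^{\ell-1}W(n)+o(1)$, and rounding $f$ changes the left side by at most $2^{\ell-2}$.

Choose $m$ with $m^{\ell-1}\liminf|W|>2^{\ell}$. Then there is $q$ such that $0<|\Delta_m^{\ell-1}[f](n)|<q$ for all large $n$. So, for large $n$, this $q$ cannot divide all of $[f(n)],[f(n+m)],\dots,[f(n+(\ell-1)m)]$. Hence (ii) fails. \qed

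\begin{Remark}
Lemma \ref{lem_kappa} allows general polynomial maps. The same proof therefore gives thick recurrence along iterates such as $[f(n)]^2$ and $[f(n)][f(n+1)]$.
\end{Remark}

\section{Optimal recurrence and convergence along sequences in $\cA$}\label{sec4}

We keep the notation of Section \ref{sec3}.

\subsection{Proof of Theorem \ref{C}}

\emph{Part (1).} Let $c(z)=\mu(A\cap\bigcap_jT_j^{-z_j}A)$. By Proposition \ref{prop_circ}, it suffices to show that $c^\circ\ge\mu(A)^{k+1}$.

Let $h_j$ be the conditional expectation of $1_A$ on the $\sigma$-algebra generated by the eigenfunctions of $T_j$. Telescoping gives $c=c_0+c_1+\dots+c_k$, where
$$c_0(z)=\int1_A\prod_{j=1}^kh_j\circ T_j^{z_j}\,d\mu$$
and, for $j\ge1$, the variable $z_j$ enters $c_j$ through the factor $(1_A-h_j)\circ T_j^{z_j}$.

The function $1_A-h_j$ has continuous spectral measure for $T_j$. So, when the other variables are fixed, every invariant mean of $|c_j|$ in the variable $z_j$ vanishes. Linear independence means that $\Lambda E=\R^k$, so some $v\in E$ is mapped to the $j$-th basis vector. The invariant mean $\psi\mapsto\M_{\bx\in E}\M_{m\in\Z}\,\psi(\bx+mv)$ then vanishes at $|(c_j)_w\circ\Lambda|$. By Theorem \ref{thm_mean} and \eqref{eq_circ}, we get $c_j^\circ=0$.

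The function $c_0$ is almost periodic, so (I1) gives $c_0^\circ=c_0(0)$. Finally, $h_j>0$ almost everywhere on $A$ and $\int_Ah_j^{-1}\,d\mu\le1$. As in \cite{Chu}, H\"older's inequality gives
$$\mu(A)^{k+1}\le\int_A\prod_jh_j\,d\mu\cdot\prod_j\int_Ah_j^{-1}\,d\mu\le c_0(0).$$

\emph{Part (2).} We adapt the non-ergodic example of \cite{BHK}. Since $|W|\to\infty$ and $\Delta W\to0$, the Stolz--Ces\`aro theorem gives $|\Delta^if|\to\infty$ and $\Delta^{i+1}f/\Delta^if\to0$ for all $i<\ell$. Hence each coordinate $z_j(n)$ of $\bz(n)$ tends to $\pm\infty$. After relabelling, there are $m\ge2$, non-zero reals $b_1,\dots,b_m$ and $C>0$ with $|\sum_{j\le m}b_jz_j(n)|\le C$ for all $n$. Put $b_j=0$ for $j>m$.

Behrend's construction \cite{Beh} gives $S\subset\{0,\dots,N-1\}$ with $|S|\ge Ne^{-C_m\sqrt{\log N}}$ in which $s_1+\dots+s_m=ms_0$ has only constant solutions. Set
$$\theta=\frac1{8m^2N},\qquad B=\bigcup_{s\in S}\Big[\frac s{2mN},\frac s{2mN}+\theta\Big)\subset\R/\Z.$$
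Let $X=[0,\theta/C]\times\R/\Z$ with normalized Lebesgue measure. Put $T_j(\alpha,y)=(\alpha,y+b_j\alpha)$ and $A=[0,\theta/C]\times B$.

Suppose that $y_0=y$ and $y_j=y+b_jz_j(n)\alpha$, for $1\le j\le m$, lie in the intervals of $B$ indexed by $s_0,\dots,s_m$. Since $\|\sum_{j=1}^my_j-my_0\|\le\theta$, we have
$$\Big\|\frac{s_1+\dots+s_m-ms_0}{2mN}\Big\|\le(m+1)\theta<\frac1{2mN}.$$
The numerator has absolute value less than $mN$, so it vanishes. Thus $s_1=s_0$, and so $\|b_1z_1(n)\alpha\|<\theta$. The proportion of such $\alpha$ tends to $2\theta$. Therefore
$$\limsup_{n\to\infty}c(\bz(n))\le2\theta\mu(A).$$
As $\mu(A)\ge e^{-C_m\sqrt{\log N}}/(8m^2)$, the right side is less than $\mu(A)^{k+1}/2$ for large $N$. Take $\eps=\mu(A)^{k+1}/2$. \qed

\subsection{Proof of Theorem \ref{D}}

Take $D=1$ and $\Lambda\bx=x_0$. Let $\phi=c_w\circ\Lambda$, where $w=1$ on $[-1/4,1/4]$. The set $\{\bx\in E:\phi(\bx)\ge\beta\}$ has positive mass for some invariant mean, and $\phi-\phi^\natural$ is null on $E$. Hence $\phi^\natural>\beta-\eps$ at some point.

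Like $\phi$, the function $\phi^\natural$ depends only on $x_0$. We may therefore take this point to be a multiple of $e_0$, which is fixed by $U$. Now apply Proposition \ref{prop_runs}. \qed

\subsection{Proof of Theorem \ref{E}}

\begin{Lemma}\label{lem_norm}
Let $F\colon\R^m\to L^2(\mu)$ be bounded and uniformly continuous. Suppose that all invariant means on $\R^m\times\R^m$ agree at $\langle F(x),F(x')\rangle$. Then $\int F\,d\sigma_t\to\M F$ in norm, for every invariant mean $\M$ and every asymptotically invariant $(\sigma_t)$.
\end{Lemma}

\begin{proof}
Put $b=\M F$. The common value is $\M_x\M_{x'}\langle F(x),F(x')\rangle=\|b\|^2$. This is also the value of every invariant mean at $\langle F(x),b\rangle=\M_{x'}\langle F(x),F(x')\rangle$. Apply (M) to $\sigma_t\times\sigma_t$ and to $\sigma_t$. It shows that $\|\int F\,d\sigma_t\|^2$ and $\langle\int F\,d\sigma_t,b\rangle$ both tend to $\|b\|^2$.
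\end{proof}

Let $F$ be a vector test function on $\R^\ell$ and let $\sigma_t$ be the image of $\nu_t$ under $W$. Note that $\max_n\nu_t(n)\to0$. For fixed $H$, the approximate shift invariance of $\nu_t$ and \eqref{eq_jet} give
$$\sum_n\nu_t(n)F(\bx(n))=\sum_n\nu_t(n)A_HF(\bx(n))+o(1).$$
The last sum is within $\int D_HF\,d\sigma_t$ of $\int\widetilde F\,d\sigma_t$. Averaging translates of $\sigma_t$ over a long interval shows that $\limsup_t\int D_HF\,d\sigma_t\le\cN_\infty(D_HF)$, and this tends to $0$ as $H\to\infty$.

By Theorem \ref{thm_mean}(a), Lemma \ref{lem_norm} applies to both $\widetilde F$ and $F$, and they have the same mean. Thus
\begin{equation}\label{eq_smooth}
\lim_{t\to\infty}\sum_n\nu_t(n)F(\bx(n))=\lim_{N\to\infty}\frac1{N^\ell}\int_{[0,N]^\ell}F\qquad\text{in norm.}
\end{equation}

It remains to remove the smoothing. Let $u(z)=\prod_jh_j\circ T_j^{z_j}$, and assume $|h_j|\le1$. Choose $w\in C_c(Q)$ with $0\le w\le1$ and $w=1$ on $[-1/2+\eta,1/2-\eta]^k$. Put $\rho(\bx)=1-\sum_zw(\Lambda\bx-z)$. Each $\lambda_j$ is either zero or equidistributed modulo $1$, so $\m(\rho)\le2k\eta$. Moreover,
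$$\|u([\Lambda\bx])-u_w(\Lambda\bx)\|\le\rho(\bx),\qquad \|u(\bz(n))-u_w(\Lambda\bx(n))\|\le\rho(\bx(n)),$$
the latter for large $n$, by \eqref{eq_round}. Apply \eqref{eq_smooth} to $u_w\circ\Lambda$ and to $1-\rho$, and let $\eta\to0$. \qed

\medskip
If no $p_j$ is divisible by $x^\ell$, the same proof works for $\lfloor\cdot\rfloor$, with $Q=(0,1)^k$.

\section{Well-distribution of correlation functions}\label{sec5}

We now prove Theorems \ref{thm_mean} and \ref{thm_wd}.

\medskip\noindent\textit{\textbf{Outline of the proof:}}
We use Bergelson's PET induction \cite{Be87}, in a nilpotent form as in \cite{Lei}. The inner product of two translates of a vector test function $F$ has lower type than $F$. This remains true after averaging over the translates, provided we pass to a limit system. In particular, $\langle F(x),\M F\rangle=\M_a\langle F(x),F(x+a)\rangle$ has lower type. This recentring is the idea behind Walsh's reducible functions \cite{Wa}, and limit systems play the part of Austin's couplings \cite{Au}.

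For Theorem \ref{thm_wd}, the induction replaces the supremum over $V$ by a mean over $V$. Mautner's argument then shows that this mean is small.

\subsection{Reducing the type}

Fix $D$. Let $\Gamma$ be the group of maps $z\mapsto Bz+a$, where $a\in\Z^D$ and $B$ is an upper unitriangular integer matrix.

\begin{Definition}
A \emph{tower of height $r$} is a chain $\{1\}=\cG_0\subset\dots\subset\cG_r$ of groups of maps $\Z^D\to G$, each normal in the next, such that $g\circ\gamma\in g\cG_{i-1}$ for all $i\ge1$, $g\in\cG_i$ and $\gamma\in\Gamma$. The \emph{level} of $g\in\cG_r$ is the least $i$ with $g\in\cG_i$. A finite list in $\cG_r$ has \emph{type} $\tau=(\tau_1,\dots,\tau_r)$ if its members of level $i$ meet exactly $\tau_i$ cosets of $\cG_{i-1}$.
\end{Definition}

By Lemma \ref{lem_tower}, every finite list of polynomial maps lies in a tower. Fix $r$ and compare types by their last differing entry; this is a well-ordering. Let $\cT_{<\tau}$ be the uniformly closed span of the functions $c_w$ on $\R^D$, where $c$ is a correlation, in any system, whose list of maps has type less than $\tau$ in some tower of height $r$.

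\begin{Lemma}\label{lem_red}
Let $u,c$ be as in \eqref{eq_u}. Let $\M$ be a mean on a set $\Omega$, let $t_\omega,t'_\omega\in\R^D$, and let $B,B'$ be upper unitriangular integer matrices.
\begin{enumerate}
\item The function $y\mapsto\M_\omega\,c_w(y+t_\omega)$ belongs to $\cT(\R^D)$.
\item If $g_1,\dots,g_k$ are all non-trivial and have type $\tau\neq0$, then
$$y\mapsto\M_\omega\big\langle u_w(By+t_\omega),u_w(B'y+t'_\omega)\big\rangle$$
belongs to $\cT_{<\tau}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (2). Write $t_\omega=a_\omega+\theta_\omega$ with $a_\omega\in\Z^D$ and $\theta_\omega\in[0,1)^D$, and similarly for $t'_\omega$. The inner product equals
$$\sum_b\sum_{z\in\Z^D}w\big(B(y-z)+\theta_\omega\big)\,w\big(B'(y-z-b)+\theta'_\omega\big)\,\big\langle u(Bz+a_\omega),u(B'(z+b)+a'_\omega)\big\rangle,$$
where $b$ ranges over a finite subset of $\Z^D$ independent of $\omega$ and $y$. Moving $\theta_\omega$ and $\theta'_\omega$ to a fine finite grid causes a uniformly small error. So it suffices to show that
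$$c'(z)=\M_\omega\,1_{\Omega'}(\omega)\big\langle u(\gamma_\omega z),u(\gamma'_\omega z)\big\rangle$$
is a correlation of type less than $\tau$, whenever $\Omega'\subset\Omega$ and $\gamma_\omega,\gamma'_\omega\in\Gamma$.

Assume that $g_1$ has the least level in the list, say $i_1\ge1$. Applying $g_1(z)^{-1}$ under the integral gives
$$c'(z)=\M_\omega\int1_{\Omega'}(\omega)\prod_{j=1}^kg_1(z)^{-1}g_j(\gamma_\omega z)h_j\cdot\prod_{j=1}^kg_1(z)^{-1}g_j(\gamma'_\omega z)\overline{h_j}\;d\mu.$$
By \eqref{eq_polyfam}, this is a correlation in the limit system, with group $G^\Omega$. The function $1_{\Omega'}$ is attached to the trivial map.

The groups $\cG_i^\Omega$ form a tower of height $r$. Suppose that $g_j$ has level $i$. Modulo $\cG_{i-1}^\Omega$, the two new maps coming from $g_j$ are congruent to the constant family $(g_1^{-1}g_j)_\omega$. If $i>i_1$, this family is congruent to $(g_j)_\omega$, so $\tau_i$ is unchanged. At level $i_1$, left multiplication by $g_1^{-1}$ permutes the cosets and sends that of $g_1$ to the trivial one, so $\tau_{i_1}$ drops by one. Hence the type decreases.

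Part (1) follows from the same expansion and the same passage to the limit system, without keeping track of types.
\end{proof}

The three inductions below have a common form. If $c$ has type $0$, then it is constant, and $c_w\circ\Lambda$ is a uniform limit of linear combinations of characters. If $c$ has type $\tau\ne0$, then collecting the trivial maps gives
\begin{equation}\label{eq_F}
c_w\circ\Lambda=\langle F,h_0\rangle,\qquad F=u_w\circ\Lambda,
\end{equation}
with $u$ as in Lemma \ref{lem_red}(2). Each property to be proved defines a closed linear subspace. So the induction hypothesis applies to all of $\cT_{<\tau}\circ\Lambda$.

\subsection{Proof of Theorem \ref{thm_mean}}

\emph{Part (a).} The claim is clear for characters. Let $F$ be as in \eqref{eq_F} and let $\M,\M'$ be invariant means. Put $b=\M F$ and $b'=\M'F$. By Lemma \ref{lem_red},
$$\langle F(x),b'\rangle=\M'_a\langle F(x),F(x+a)\rangle$$
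belongs to $\cT_{<\tau}\circ\Lambda$. By induction, $\M$ and $\M'$ agree at this function, that is, $\langle b,b'\rangle=\|b'\|^2$. By symmetry $\langle b',b\rangle=\|b\|^2$. Hence $b=b'$.

\emph{Part (b).} Write $\Pi_\p\phi(x)=\ulim\p a\phi(x+a)$. By Lemma \ref{lem_red}(1), $\Pi_\p$ maps $\cT(E)$ into itself. By (I1), $\Pi_\p^2=\Pi_\p$. An invariant mean composed with $\Pi_\p$ is an invariant mean, so $\m\circ\Pi_\p=\m$. Therefore
$$\m(|\phi-\Pi_\p\phi|)=\m(|\Pi_\p\phi-\Pi_\p^2\phi|)=0.$$
By (I2), $\Pi_\p$ annihilates null functions. It follows that
\begin{equation}\label{eq_PiPi}
\Pi_\q\Pi_\p=\Pi_\q\quad\text{on }\cT(E)
\end{equation}
for all minimal idempotents $\p,\q$.

It remains to show that $\Pi_\p=\Pi_\q$. Both operators fix characters. For the inductive step, let $F$ be as in \eqref{eq_F} and put $F_\rr=\Pi_\rr F$ for $\rr\in\{\p,\q\}$. Translating $F$ only changes $w$, so it suffices to prove that $F_\p(0)=F_\q(0)$.

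By \eqref{eq_PiPi}, $F_\p(y+a)$ converges weakly to $F_\rr(y)$ as $a$ runs along $\rr$. Hence
$$\epsilon_\rr(y)\coloneqq\ulim\rr a\|F_\p(y+a)-F_\rr(y)\|^2=\Pi_\rr\big(\|F_\p\|^2\big)(y)-\|F_\rr(y)\|^2.$$
By Lemma \ref{lem_red}, this is a non-negative test function, and its mean is $\m(\|F_\p\|^2)-\m(\|F_\rr\|^2)$. In particular $\m(\|F_\p\|^2)\ge\m(\|F_\q\|^2)$. Exchanging $\p$ and $\q$ gives equality. So both $\epsilon_\p$ and $\epsilon_\q$ are null.

For fixed $y$, the function $a\mapsto\langle F_\p(y+a),F_\p(a)\rangle$ lies in $\cT_{<\tau}\circ\Lambda$, by Lemma \ref{lem_red}(2) with $\Omega=E\times E$. By induction, its limits along $\p$ and $\q$ coincide. Its limit along $\rr$ equals $\langle F_\rr(y),F_\rr(0)\rangle+O(\epsilon_\rr(y)^{1/2})$. Consequently the test function
$$y\mapsto\langle F_\p(y),F_\p(0)\rangle-\langle F_\q(y),F_\q(0)\rangle$$
is null. Apply $\Pi_\rr$ to it and evaluate at $0$. By \eqref{eq_PiPi} we obtain
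$$\langle F_\rr(0),F_\p(0)-F_\q(0)\rangle=0\qquad\text{for }\rr=\p,\q.$$
Subtracting these two equations gives $F_\p(0)=F_\q(0)$. \qed

\subsection{Proof of Theorem \ref{thm_wd}}

For $\ell=1$ we have $D_H\phi=0$, so assume $\ell\ge2$. Let $\cN$ be $\cN_\infty$ or a fixed $\cN_J$. On non-negative functions it is monotone and sublinear, and $\cN(\psi^{1/2})\le\cN(\psi)^{1/2}$.

We may assume that $\Lambda U=B\Lambda$ for an upper unitriangular integer matrix $B$. To arrange this, replace $\Lambda$ by $(\Lambda(U-1)^i)_{0\le i<\ell}$, and let $u$ and $c$ ignore the new variables. Replace $w$ by $w\otimes w_0\otimes\dots\otimes w_0$, where $w_0\in C_c(\R^D)$ and $\sum_zw_0(\cdot-z)=1$. This does not change $u_w\circ\Lambda$ or $c_w\circ\Lambda$.

Fix such a $\Lambda$. We argue by induction on the type. Factors of $u$ with trivial $g_j$ multiply $u$ by a fixed bounded function. So it suffices to treat characters and the functions $F$ in \eqref{eq_F}.

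\medskip\noindent\textsc{The base case.} Let $\phi(\bx)=\exp(2\pi i\,\xi\cdot\bx)$. If $\xi$ annihilates $V$, then $D_H\phi=0$. Otherwise $\widetilde\phi=0$. Let $j$ be the least index with $\xi_j\ne0$, and put $m=\ell-1-j\ge1$. Then $\xi\cdot U^n(se+v)$ is a polynomial in $n$ of degree at most $m$, whose coefficient of $n^m$ is $\xi_js/m!$. Thus $D_H\phi(s)\le\delta_H(\xi_js/m!)$, where
$$\delta_H(\alpha)=\sup_{P\in\R[x],\ \deg P<m}\Big|\frac1H\sum_{n=0}^{H-1}\exp\big(2\pi i(\alpha n^m+P(n))\big)\Big|.$$
The functions $\delta_H$ are continuous and $1$-periodic. By Weyl's inequality they tend to $0$ at every irrational $\alpha$. Dominated convergence gives $\cN(D_H\phi)\to0$.

\medskip\noindent\textsc{The inductive step.} Let $F$ be as in \eqref{eq_F}, and put
$$F_0(\bx)=F(\bx)-\widetilde F(x_{\ell-1})=F(\bx)-\M_vF(\bx+v),\qquad\psi_K=\|A_KF_0\|^2.$$
Expanding the square and using Lemma \ref{lem_red}(2) shows that $\psi_K\in\cT_{<\tau}\circ\Lambda$. Moreover,
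$$\|A_HF_0\|\le\|A_HA_KF_0\|+O(K/H)\le(A_H\psi_K)^{1/2}+O(K/H).$$
Since $U$ preserves $x_{\ell-1}$, this gives
$$D_HF\le\big(\widetilde{\psi_K}+D_H\psi_K\big)^{1/2}+O(K/H).$$
By induction, $\limsup_H\cN(D_HF)\le\cN(\widetilde{\psi_K})^{1/2}$ for every $K$. It remains to prove that
\begin{equation}\label{eq_goal}
\cN(\widetilde{\psi_K})\to0\qquad\text{as }K\to\infty.
\end{equation}

By the Markov--Kakutani theorem, we can choose the invariant mean $\M$ on $V$ to be invariant under $U|_V$ as well. Define $\mathsf L$ and $\chi$ as follows.
\begin{itemize}
\item If $\cN=\cN_\infty$, let $\mathsf L$ be an invariant mean on $\R$, and let $\chi=1$.
\item If $\cN=\cN_J$, let $\mathsf L$ be $|J|^{-1}$ times the Lebesgue integral, and let $\chi\in C_c(\R)$ be real-valued and equal to $1$ on $J$.
\end{itemize}
Consider the bounded uniformly continuous maps $\R^\ell\to L^2(\mu)$. In the second case, keep only those that vanish for large $|x_{\ell-1}|$. Let $\mathcal H$ be the Hilbert space obtained from them with the form
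$$(F_1,F_2)=\mathsf L_s\M_v\langle F_1(se+v),F_2(se+v)\rangle.$$

The translations $\pi(t)F_1=F_1(\cdot+t)$ form a strongly continuous unitary representation of $\R^\ell$ on $\mathcal H$. Composition with $U$ is also unitary, because $U(se+v)=se+(se_{\ell-2}+Uv)$. Put $\zeta=\chi(x_{\ell-1})F_0$. Then
\begin{equation}\label{eq_dom}
\cN(\widetilde{\psi_K})\le\|A_K\zeta\|_{\mathcal H}^2.
\end{equation}
This is clear for $\cN_J$. For $\cN_\infty$ both sides equal $\m(\psi_K)$, by Theorem \ref{thm_mean}(a) and (M).

\medskip\noindent\textsc{Claim 1:} \emph{Every $U$-fixed $\xi\in\mathcal H$ is fixed by $\pi(V)$.}

This is Mautner's argument. Since $\xi$ is $U$-fixed, $\|\pi(U^nt)\xi-\xi\|=\|\pi(t)\xi-\xi\|$ for all $t$ and $n$. Suppose that $j\le\ell-2$ and that $\xi$ is fixed by the span of $e_0,\dots,e_{j-1}$. Take $t=ae_{j+1}/n$ with $a\in\R$. Modulo that span, $U^nt=ae_j+t$. Letting $n\to\infty$ gives $\pi(ae_j)\xi=\xi$. The claim follows by induction on $j$.

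\medskip\noindent\textsc{Claim 2:} \emph{$\zeta$ is orthogonal to the $\pi(V)$-fixed vectors.}

The projection of $\zeta$ on these vectors is the weak mean $\M_v\pi(v)\zeta$. Its squared norm is
$$\M_v\,\mathsf L_s\,\M_{v'}\;\chi(s)^2\big\langle F_0(se+v'+v),F_0(se+v')\big\rangle.$$
By Lemma \ref{lem_red}, $\langle F(\bx),\widetilde F(x_{\ell-1})\rangle$ and $\|\widetilde F(x_{\ell-1})\|^2$ are test functions. Hence the inner product above is a test function of $(s,v,v')$.

We move $\M_v$ to the innermost position. If $\mathsf L$ is an invariant mean, this is allowed by Theorem \ref{thm_mean}(a) on $\R\times V\times V$. In the other case, $\M_v$ commutes with the integral by uniform approximation with Riemann sums, and we then use Theorem \ref{thm_mean}(a) on $V\times V$ for each $s$. Since $\M_vF_0(\bx+v)=0$ for every $\bx$, the expression vanishes.

\medskip
By the two claims, $\zeta$ is orthogonal to all $U$-fixed vectors. Von Neumann's ergodic theorem gives $\|A_K\zeta\|_{\mathcal H}\to0$. With \eqref{eq_dom}, this proves \eqref{eq_goal}. \qed

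\appendix
\section{Two auxiliary lemmas}

\begin{Lemma}\label{lem_tower}
Every finite list of polynomial maps from $\Z^D$ to a nilpotent group $G$ lies in a tower.
\end{Lemma}

\begin{proof}
Call a $\Gamma$-module \emph{unipotent} if it has a finite chain of submodules, from $0$ to the whole module, on whose factors $\Gamma$ acts trivially. This property passes to finite direct sums, tensor products and quotients.

Let $a_1,\dots,a_m\in G$ be the elements that occur in the list. Let $P$ be the group of integer-valued polynomials of degree at most the largest degree that occurs. Then $P$ is unipotent, because each $\gamma\in\Gamma$ sends a monomial to itself plus lexicographically smaller monomials of no larger degree.

Let $\cG$ be the group generated by the maps $a_i^q$ with $q\in P$. It is nilpotent and contains the list, and $\Gamma$ acts on it by automorphisms. Its abelianization is an equivariant quotient of $P^m$. Each factor of its lower central series is an equivariant quotient of a tensor power of the abelianization. So all these factors are unipotent, and refining the lower central series accordingly gives a tower.
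\end{proof}

For $W\in\cF_1$ we may assume, after a change of sign and of finitely many terms, that $\Delta W$ is positive and non-increasing.

\begin{Lemma}\label{lem_F}
Let $W\in\cF_1$ be of this form.
\begin{enumerate}
\item Every strongly $W$-syndetic set is $W$-syndetic.
\item If $W(b_t)-W(a_t)\to\infty$, the probability measures proportional to $1_{[a_t,b_t]}\Delta W$ are adapted to $W$.
\item If $n\Delta W(n)\to\infty$, the uniform measures on $[1,N]$ are adapted to $W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $R$ be strongly $W$-syndetic with data $H,\delta,S$, and let $Z=\{n:\operatorname{dist}(W(n),S)<\delta\}$. Since $\Delta W\to0$ and $S$ has bounded gaps, there is $\gamma>0$ with
$$\sum_{n\in Z\cap[a,b]}\Delta W(n)\ge\gamma\,(W(b)-W(a))-O(1).$$
Assign to each large $n\in Z$ some $m\in R\cap[n,n+H]$. Each $m$ is used at most $H+1$ times, and $\Delta W(m)\ge\Delta W(n+H)$. Also $\sum_n(\Delta W(n)-\Delta W(n+H))<\infty$. Hence
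$$(H+1)\sum_{m\in R\cap[a,b]}\Delta W(m)\ge\gamma\,(W(b)-W(a))-O(1).$$

(2) By monotonicity, the total variation of the normalized weights is $O(1/(W(b_t)-W(a_t)))$. On $1$-Lipschitz functions, their image under $W$ differs from normalized Lebesgue measure on $[W(a_t),W(b_t+1)]$ by at most $\sum\Delta W(n)^2/\sum\Delta W(n)$, with sums over $[a_t,b_t]$. This ratio tends to $0$.

(3) Put $r(1)=1/\Delta W(1)$, and $r(a)=1/\Delta W(a)-1/\Delta W(a-1)\ge0$ for $a>1$. Then
$$1_{[1,N]}=\sum_{a\le N}r(a)\,1_{[a,N]}\Delta W.$$
So the uniform measure on $[1,N]$ is a convex combination of the measures in (2) for the intervals $[a,N]$. For fixed $l$, those with $W(N+1)-W(a)\le l$ have total weight at most $l/(N\Delta W(N))$, which tends to $0$. Now apply (2).
\end{proof}

Part (3) applies to tempered functions, that is, when $f^{(\ell)}(x)\to0$ monotonically and $x|f^{(\ell)}(x)|\to\infty$. This follows from the identity $\Delta^\ell f(n)=\int_{[0,1]^\ell}f^{(\ell)}(n+t_1+\dots+t_\ell)\,dt$.

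\end{document}
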